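\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\def\PP{\mathbb P}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\V{{\mathcal V}}
\def\O{{\mathcal O}}
\def\Cu{{\mathcal C}}
\def\Pbar{\overline P_{d,g}}
\def\ba{{\mathbf a}}
\def\bc{{\mathbf c}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Characteristic numbers in large dimension]{Characteristic numbers of curves of any genus in projective spaces of large dimension}
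\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count smooth curves of arbitrary positive genus in $\PP^r$ with incidence and tangency conditions, asymptotically in $r$. For a fixed complex structure we give a closed formula with exponentially small error. For varying complex structure the answer is an integral over the compactified universal Jacobian. The method also counts varieties of any dimension, and the leading coefficient is the volume of their GIT moduli space. It shows that Chow stability is an enumerative property: a variety with finite automorphism group is Chow stable exactly when B\'ezout's theorem counts its copies correctly in the limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_{g,d,r}(a,b)$ be the number of smooth curves of genus $g$ and degree $d$ in $\PP^r$ that meet $a$ general linear spaces of codimension two and touch $b$ general hyperplanes. Numbers of this kind go back to Chasles, Zeuthen and Schubert. They are known in genus zero \cite{P1} and in genus one \cite{V1,Ng2}. In the plane, where one allows nodes, the incidence-only numbers are known in every genus \cite{CaH}. With tangencies they are known in genus two \cite{GKP} and for quartics \cite{V2}, and the numbers for smooth quintics have just been announced \cite{Kr}.

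One can also prescribe the complex structure of the curve. In genus one this was done by Pandharipande \cite{P2} and Ionel \cite{Io} for incidence conditions. Nguyen \cite{Ng}, whose paper is our starting point, added tangencies and made the recursions explicit for $r\le5$. Zinger \cite{Z1,Z2} treated incidence conditions in genus two for $r\le3$, and in genus three for $r=2$. If the incidences are imposed at fixed points of a general curve, there are formulas in all genera \cite{Li}. For the classical problem with $r\ge3$ we know of no formula in arbitrary genus, exact or asymptotic.

In this note we fix $g$ and $d$ and let $r$ grow. For $g\ge2$ and $d>8g-8$ we prove (Theorem \ref{main}) that, uniformly in $a$ and $b$,
$$
N_{g,d,r}(a,b)\ \sim\ (2d)^a(2d+2g-2)^b\int_{\Pbar}\frac{(a\beta_0+b\beta_1)^{4g-3}}{(4g-3)!}.
$$
Here $\Pbar$ is Caporaso's compactified universal Jacobian, and $\beta_0,\beta_1$ are explicit tautological divisor classes. When $d-g+1$ is prime to $2g-2$, we also find all lower order terms, up to an exponentially small relative error. Genus one is treated in Theorem \ref{genusone}. If the complex structure is fixed, we obtain a closed formula with exponentially small error for \emph{every} smooth curve of positive genus and every $d\ge2g+1$ (Theorem \ref{fixed}).

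The method is not special to curves. Apart from quadrics, varieties of higher dimension have been counted in only a few families, see \cite{Cos,Kr}. Theorem \ref{families} gives the asymptotic count for every family whose general member is Chow stable. Stability is also necessary. Let $X$ have dimension $n$, degree $d$ and a finite group $\Gamma$ of projective automorphisms. If its copies in $\PP^r$ depend on $D$ parameters, then B\'ezout's theorem predicts that $((n+1)d)^D/|\Gamma|$ of them meet $D$ general linear spaces of codimension $n+1$. The ratio of the true number to this prediction tends to $1$ if $X$ is Chow stable, and otherwise its upper limit is at most $1/2$ (Theorem \ref{criterion}).

For smooth plane curves and $r=2$, Aluffi and Faber \cite{AF} found the correction to B\'ezout's number by resolving the base locus. We bound the correction without computing it. Stability says that the base ideal contains, up to integral closure, a sufficiently small fractional power of the ideal of degenerate matrices. Vanishing to that order on the degenerate matrices costs an exponentially small part of the volume of the linear system.

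Our inputs are Mumford's numerical approach to Chow stability \cite{Mu}, the classification of semistable curves in \cite{Ca,BFMV}, and standard facts on nef divisors \cite{La}. The classes $\beta$ come from the construction of Cornalba and Harris \cite{CoH} and Zhang \cite{Zh}. Semistability has been detected by other large deviation estimates, see Franks and Walter \cite{FW}. Our results are asymptotic, and they do not give an exact recursion for a fixed $r$. All but a bounded number of the incidence conditions are required to be divisorial.

\section{Definitions and Notations}

We work over $\CC$. For $\QQ$-divisors or their classes, $x\ge y$ means that $x-y$ is effective. We use two facts from \cite{La}. If $x_i\ge y_i$ are nef classes, then their top intersections satisfy $\prod x_i\ge\prod y_i\ge0$. The volume of a divisor class is monotone and birationally invariant, and on nef classes it is the top self-intersection.

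\subsection{Forms.}
Let $B$ be a smooth irreducible projective variety of dimension $q$, and let $\V$ be a vector bundle of rank $m\ge2$ on $B$. A \emph{form of weight $w\ge1$} is a nonzero homogeneous polynomial $F(s_1,s_2,\dots)$ of total degree $w$ in finitely many vectors of $\V$, with values in a line bundle $\Lambda$. Its \emph{class} is
$$
\beta=\frac{c_1(\Lambda)}w-\frac{c_1(\V)}m\in\Pic(B)\otimes\QQ .
$$
We call $F$ (semi)stable at $p\in B$ if $F_p$ is a (semi)stable vector for $SL(\V_p)$. An invariant of degree $k$, evaluated on $F$, is a section of $kw\beta$. Hence $\beta$ is nef if $F$ is semistable everywhere.

The basic example is the Chow form of a family of varieties $X_p\subset\PP(\V_p^\vee)$ of dimension $n$ and degree $d$. It vanishes on $n+1$ linear forms exactly when they have a common zero on $X_p$, and its weight is $(n+1)d$. A variety is Chow (semi)stable if its Chow form is.

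\subsection{The Mumford ratio.}
Put $R=\CC[[z]]$. An \emph{arc} is a map $\operatorname{Spec}R\to B$ whose generic point lies in a fixed dense open set, on which the forms under consideration are nonzero. A \emph{lattice} along the arc is a submodule $W\subset\V_R$ of finite colength $\ell(W)$. It is \emph{primitive} if $W\not\subset z\V_R$. Let $\ord_WF$ be the least order in $z$ of the values of $F$ on vectors of $W$. The \emph{Mumford ratio} $\gamma(F)$ is the least $\gamma\ge0$ such that
\begin{equation}\label{ratio}
\ord_WF\le\gamma\,\frac wm\,\ell(W)
\end{equation}
for all arcs and all primitive lattices. If $\gamma(F)\le1$, then (\ref{ratio}) holds with $\gamma=1$ for all lattices, because replacing $W$ by $zW$ adds $w$ to both sides.

Given a basis of $\V_p$, each monomial of $F_p$ has a multidegree $\alpha\in\mathbb Z^m$, where $\alpha_i$ is its total degree in the $i$-th coordinates. For $\rho\in\mathbb Z^m$ let $\wt_\rho(F_p)$ be the minimum of $\langle\alpha,\rho\rangle$ over these monomials.

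\begin{lemma}\label{HM}
Suppose that $\wt_\rho(F_p)\le\gamma\frac wm\sum\rho_i$ for all bases of $\V_p$ and all $\rho$ with $\min\rho_i=0$. Then (\ref{ratio}) holds for primitive lattices along all arcs centered at $p$. If $F$ is semistable at $p$, one can take $\gamma=1$. If $F$ is stable at $p$, one can take $\gamma=1-\delta$, for a rational $\delta\in(0,1)$ depending only on $m$ and $w$.
\end{lemma}

\begin{proof}
Choose a basis $v_i$ of $\V_R$ such that the $z^{\rho_i}v_i$ form a basis of $W$. Then $\min\rho_i=0$, $\ell(W)=\sum\rho_i$ and $\ord_WF\le\wt_\rho(F_p)$. This proves the first claim.

By the Hilbert--Mumford criterion, the convex hull of the multidegrees of a semistable form contains the point $o=\frac wm(1,\dots,1)$. For a stable form it contains a neighborhood of $o$ in the hyperplane $\sum\alpha_i=w$. Only finitely many convex hulls can occur. So there is a $\delta$ such that the hull of every stable form contains $(1-\delta)o+\delta w\mathbf e_i$ for each unit vector $\mathbf e_i$. Take $i$ with $\rho_i=0$ and pair this point with $\rho$.
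\end{proof}

\subsection{The spaces $Q$, $\widehat Q$, $\widetilde Q$.}
Put
$$
M=r+1\ge m,\qquad D_0=mM-1,\qquad D=D_0+q .
$$
Let $F_0,\dots,F_K$ be forms with weights $w_k$, line bundles $\Lambda_k$ and classes $\beta_k$. We omit pullbacks from the notation.

\medskip\noindent
{\bf 1)} Let $Q=\PP(\V^{\oplus M})$ be the space of nonzero linear maps $\varphi:\CC^M\to\V_p$ up to scalars. It has dimension $D$. We view $\CC^M$ as the space of linear forms on $\PP^r$, so that a surjective $\varphi$ embeds $\PP(\V_p^\vee)$ in $\PP^r$. Put $\zeta=c_1(\O_Q(1))+c_1(\V)/m$.

\medskip\noindent
{\bf 2)} Let $\mathbb G$ be the Grassmannian of rank $m$ quotients $\CC^M\to\mathcal U$, with Pl\"ucker class $\sigma$. Let $\widehat Q$ be the bundle $\PP(\operatorname{Hom}(\mathcal U,\V))$ over $B\times\mathbb G$. It maps birationally to $Q$. The determinant cuts out a prime divisor $E\subset\widehat Q$, and
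\begin{equation}\label{sigma}
\zeta-E/m=\sigma/m\quad\text{is nef.}
\end{equation}

\medskip\noindent
{\bf 3)} For linear forms $l_1,l_2,\dots$ on $\PP^r$, the expression $F_k(\varphi l_1,\varphi l_2,\dots)$ is a section of $w_k(\zeta+\beta_k)$. Let $\widetilde Q\to\widehat Q$ be a smooth projective birational model on which, for each $k$, these sections have an invertible base ideal $\O(-w_kE_k)$. Then
$$
h_k=\zeta+\beta_k-E_k
$$
is nef. An arc in $\widetilde Q$ transverse to a prime divisor at a general point defines a primitive lattice $W=\varphi(R^M)$. The coefficients of that divisor in $E$ and $w_kE_k$ are $\ell(W)$ and $\ord_WF_k$. Therefore
\begin{equation}\label{compare}
0\le E_k\le\gamma(F_k)\,E/m .
\end{equation}

\subsection{The true number and the B\'ezout number.}
For $\ba=(a_0,\dots,a_K)$ with $\sum a_k=D$ define
$$
T(\ba)=\int_{\widetilde Q}\prod_kh_k^{a_k},\qquad P(\ba)=\int_Q\prod_k(\zeta+\beta_k)^{a_k}.
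$$
Let $c(\V_0)$ be the total Chern class of the formal twist $\V_0=\V\otimes(\det\V)^{-1/m}$. Pushing forward to $B$ gives
\begin{equation}\label{bezout}
P(\ba)=\int_B\frac{\prod_k(1+\beta_k)^{a_k}}{c(\V_0)^M}
=\int_B\frac{\prod_k\big(1+c_1(\Lambda_k)/w_k\big)^{a_k}}{c(\V)^M}.
\end{equation}
This is a polynomial in $\ba$. Since $c_1(\V_0)=0$, the codimension $j$ part of $c(\V_0)^{-M}$ has degree at most $j/2$ in $M$. Hence
\begin{equation}\label{leading}
P(\ba)=\frac1{q!}\int_B\Big(\sum_ka_k\beta_k\Big)^q+O(D^{q-1}).
\end{equation}

Suppose that a dense open subset of $B$ carries a family of nondegenerate irreducible varieties $X_p\subset\PP(\V_p^\vee)$ of dimension $n$. The family has \emph{multiplicity} $\nu<\infty$ if, for general $p$, there are exactly $\nu$ pairs consisting of a point $p'$ and a projective isomorphism $X_{p'}\to X_p$. The linearly embedded copies of the $X_p$ in $\PP^r$ then form a family of dimension $D$, which $Q$ covers with degree $\nu$.

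\begin{lemma}\label{enumerative}
Suppose that at the general point of $B$ the form $F_0$ is the Chow form and, if $b>0$, that $F_1$ is the reduced equation of the dual hypersurface. Let $a+b=D$. The number of copies in $\PP^r$ that meet $a$ general linear spaces of codimension $n+1$ and touch $b$ general hyperplanes is $w_0^aw_1^b\,T(a,b)/\nu$.
\end{lemma}

\begin{proof}
No variety satisfies a general condition. Hence $D$ general conditions miss any given subfamily of dimension less than $D$. Likewise, the divisors of class $w_kh_k$ defined by the conditions have no base points on $\widetilde Q$. So $D$ general ones meet in a finite scheme, which lies in any prescribed dense open set $Q^\circ$.

For $\varphi\in Q^\circ$, each equation $F_k(\varphi l_1,\dots)=0$ defines an integral hypersurface in the variables $l_i$. So the scheme of pairs consisting of $\varphi\in Q^\circ$ and $D$ conditions satisfied by $\varphi$ is integral. By generic smoothness its general fiber over the space of conditions is reduced. This fiber has $w_0^aw_1^bT(a,b)$ points, and each solution occurs $\nu$ times.
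\end{proof}

\section{Counting polynomials that vanish on degenerate matrices}

In this section we estimate the volume lost by subtracting $\gamma E/m$, for a rational number $0<\gamma<1$. Put
\begin{equation}\label{epsilon}
\varepsilon(M,\gamma)=\binom M{m-1}\gamma^{1-m}\big(\gamma e^{1-\gamma}\big)^M .
\end{equation}
Since $\gamma e^{1-\gamma}<1$, this is exponentially small in $M$.

Let $V$ be a vector space of dimension $m$. Let $Z\subset\PP(V^{\oplus M})$ be the locus of maps $\CC^M\to V$ that are not surjective. It is irreducible, of codimension $c=M-m+1$ and degree $\binom M{m-1}$. Put $u=\gamma/m$. Let $S_k$ be the space of homogeneous polynomials of degree $k$ on $V^{\oplus M}$, modulo those that vanish to order at least $uk$ at the general point of $Z$.

\begin{lemma}\label{rank}
As $k\to\infty$ through sufficiently divisible integers,
$$
\limsup\ \dim S_k\Big/\binom{k+D_0}{D_0}\le\varepsilon(M,\gamma).
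$$
\end{lemma}

\begin{proof}
Choose linear coordinates whose first $c$ directions span the normal space to the cone over $Z$ at a general point. A polynomial vanishes to order $uk$ along $Z$ exactly when its derivatives of order $i<uk$ in these directions vanish on $Z$. The Hilbert function of $Z$ in degree $l$ is asymptotic to $\deg Z\binom{l+D_0-c}{D_0-c}$, and $k-i\ge(1-u)k$. Therefore
$$
\dim S_k\le(1+o(1))\binom M{m-1}\sum_{i<uk}\binom{i+c-1}{c-1}\binom{k-i+D_0-c}{D_0-c}.
$$
The sum counts the monomials of degree $k$ in $D_0+1$ variables whose degree in the first $c$ variables is less than $uk$. Their proportion among all monomials tends to the probability that $Y\ge c$, where $Y$ is the number of points that fall in $[0,u]$ among $D_0$ independent uniform points of $[0,1]$. Markov's inequality for $\gamma^{-Y}$ bounds this probability by
$$
\gamma^c\Big(1-u+\frac u\gamma\Big)^{D_0}=\gamma^c\Big(1+\frac{1-\gamma}m\Big)^{D_0}\le\gamma^{M-m+1}e^{(1-\gamma)M}.\qedhere
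$$
\end{proof}

\begin{proposition}\label{volume}
Let $H$ be a line bundle on $B$ such that $\V\otimes H$ is globally generated. For $\beta\in\Pic(B)\otimes\QQ$ put $\beta'=\beta+c_1(\V)/m$. Then
$$
\vol(\zeta+\beta)-\vol(\zeta+\beta-\gamma E/m)\le\binom Dq\vol_B(H+\beta')\,\varepsilon(M,\gamma),
$$
where $\vol_B=1$ if $B$ is a point.
\end{proposition}

\begin{proof}
The space $S_k$ is a polynomial representation of $GL(V^\vee)$ of degree $k$. It defines a quotient bundle $\mathcal S_k$ of $\Sym^k((\V^\vee)^{\oplus M})$, and hence a map
$$
H^0\big(Q,k(\zeta+\beta)\big)\longrightarrow H^0\big(B,\mathcal S_k(k\beta')\big).
$$
On each fiber over $B$, the divisor $E$ maps onto $Z$. So the sections in the kernel vanish on $ukE$.

By choosing $m$ general sections of $\V\otimes H$ we get a map $\V^\vee\to H^{\oplus m}$ that is generically an isomorphism. It induces an injection of $\mathcal S_k$ into a sum of $\dim S_k$ copies of $H^k$. Thus the target has dimension at most $\dim S_k\cdot h^0(B,k(H+\beta'))$. Multiply by $D!/k^D$ and apply Lemma \ref{rank}.
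\end{proof}

\section{Counting with stable and semistable forms}

We now compare $T$ with $P$. The first theorem uses only numerical properties of the classes $h_k$, and we state it in that generality.

\begin{theorem}\label{stable}
Fix $B$, $\V$, classes $\beta_0,\dots,\beta_K$ and a rational $\gamma\in(0,1)$. There is a constant $C$ with the following property. Let $M\ge m$, and let $E_k$ be effective $\QQ$-divisors on a smooth projective birational model of $\widehat Q$ dominating it, such that the classes $h_k=\zeta+\beta_k-E_k$ are nef. If $\sum a_k=D$ and $\sum a_kE_k\le\gamma DE/m$, then
$$
|T(\ba)-P(\ba)|\le C\,D^{K+1+q}\,\varepsilon(M,\gamma).
$$
If $B$ is a point and $E_k\le\gamma E/m$ for all $k$, then $1-\varepsilon(M,\gamma)\le T(\ba)\le1$.
\end{theorem}

By Lemma \ref{HM} and (\ref{compare}), this applies to all $\ba$ when the forms are stable everywhere.

\begin{proof}
Suppose first that $B$ is a point and $E_k\le\gamma E/m$. By (\ref{sigma}) the class $\xi=\zeta-\gamma E/m$ is nef, and $\xi\le h_k\le\zeta$. So $\xi^D\le T(\ba)\le1$, and Proposition \ref{volume} gives the last claim.

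In general the classes $\zeta+\beta_k$ need not be nef. Choose an ample class $A$ on $B$, independent of $M$, such that all $x_k=\zeta+\beta_k+A$ are nef. Put $y_k=h_k+A$. For a multi-index $\bc$ with $j=D-|\bc|\ge0$ define
$$
\Delta(\bc)=\Big(\prod_kx_k^{c_k}-\prod_ky_k^{c_k}\Big)A^j .
$$
These numbers are nonnegative, and they vanish for $j>q$. Expanding $\zeta+\beta_k=x_k-A$ and $h_k=y_k-A$ gives
\begin{equation}\label{expand}
|P(\ba)-T(\ba)|\le\sum_{\bc\le\ba}\binom\ba\bc\Delta(\bc).
\end{equation}

Next put $t_k=a_k/D$, $x=A+\sum t_kx_k$ and $y=A+\sum t_ky_k$. Then
$$
x^D-y^D=\sum_\bc\frac{D!}{\bc!\,j!}\,t^\bc\,\Delta(\bc).
$$
The number $\frac{D!}{\ba!}t^\ba$ is the largest term in the expansion of $(\sum t_k)^D=1$, so it is at least $(D+1)^{-K-1}$. For $\bc\le\ba$ and $j\le q$ it follows that
$$
\frac{D!}{\bc!\,j!}\,t^\bc\ \ge\ \frac1{q!}\cdot\frac{\ba!}{\bc!}\cdot\frac{D!}{\ba!}\,t^\ba\ \ge\ \frac1{q!\,(D+1)^{K+1}}\binom\ba\bc .
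$$
So the right side of (\ref{expand}) is at most $q!\,(D+1)^{K+1}(x^D-y^D)$.

Finally, $x$ and $y$ are nef, and $y\ge x-\gamma E/m$ by hypothesis. Hence
$$
x^D-y^D\le\vol(x)-\vol(x-\gamma E/m).
$$
Apply Proposition \ref{volume} with $\beta=2A+\sum t_k\beta_k$. This class stays in a bounded set, so the factor $\vol_B(H+\beta')$ is bounded.
\end{proof}

Strictly semistable points do not affect the leading term.

\begin{theorem}\label{semistable}
Suppose that $F_0$ is semistable everywhere and stable at the general point of $B$. Suppose also that $E_k\le E_0$ for all $k$ and $M$, and that every $\beta_k$ is nef and big. Then, uniformly in $\ba$ as $M\to\infty$,
$$
T(\ba)\sim\frac1{q!}\int_B\Big(\sum_ka_k\beta_k\Big)^q .
$$
\end{theorem}

\begin{proof}
Top intersections of nef and big classes are positive. So the right side is at least a positive constant times $D^q$, and it suffices to prove equality up to $o(D^q)$. Choose an ample $A$ on $B$ such that $\zeta+A$ is nef for all $M$. For rational $t\in(0,1)$ the class
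$$
\xi_t=\zeta+tA-(1-t)E/m=t(\zeta+A)+(1-t)\sigma/m
$$
is nef.

\emph{Upper bound.} The nef classes $h_k+tA$ and $\xi_t+\beta_k$ are obtained from $\zeta+\beta_k+tA$ by subtracting $E_k$ and $(1-t)E/m$ respectively. Let $E_k'$ be the minimum of these two divisors. After a further blowup we may assume that $E_k-E_k'$ and $(1-t)E/m-E_k'$ have disjoint supports. No curve lies in both supports, so $h_k'=\zeta+\beta_k+tA-E_k'$ is nef. We have $h_k\le h_k'$ and $0\le E_k'\le(1-t)E/m$. Theorem \ref{stable} and (\ref{leading}) give
$$
T(\ba)\le\int\prod_k(h_k')^{a_k}=\frac1{q!}\int_B\Big(\sum_ka_k(\beta_k+tA)\Big)^q+o(D^q).
$$

\emph{Lower bound.} Take $\delta$ from Lemma \ref{HM}. For $M=m$, the divisor $E_0-(1-\delta)E/m$ can have a positive coefficient only along components that do not dominate $B$. So there is an effective divisor $J$ on $B$ with
$$
E_0\le(1-\delta)E/m+J .
$$
Every primitive lattice comes from an arc in the space $Q$ with $M=m$. Hence the corresponding inequality holds for all primitive lattices, and so the displayed one holds for all $M$.

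Semistability gives $E_0\le E/m$ as well. Averaging the two inequalities yields $E_k\le(1-t\delta)E/m+tJ$. Since the $\beta_k$ are big, there is an integer $c>0$ with $c\beta_k\ge\delta A+J$ for all $k$. Thus
$$
h_k\ \ge\ \xi_{t\delta}+\beta_k-t(\delta A+J)\ \ge\ \xi_{t\delta}+(1-ct)\beta_k .
$$
For $t<1/c$ the last class is nef, and Theorem \ref{stable} applies to it with $\gamma=1-t\delta$. Therefore
$$
T(\ba)\ge\frac1{q!}\int_B\Big(\sum_ka_k\big((1-ct)\beta_k+t\delta A\big)\Big)^q+o(D^q).
$$
Divide both bounds by $D^q$, let $M\to\infty$, and then let $t\to0$.
\end{proof}

\section{Counting varieties of any dimension in $\PP^r$}

To apply Section 4 to a moduli space, we need a family over a cover of it.

\begin{lemma}\label{cover}
Let $Y$ be an irreducible projective variety with a linearized action of $SL_m$ that has a stable point. There are a smooth projective variety $B$, a principal $SL_m$-bundle over $B$, and an equivariant map from this bundle to $Y^{ss}$, such that the induced map $B\to Y/\!/SL_m$ is surjective and generically finite.
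\end{lemma}

\begin{proof}
Equivariant resolution and Kirwan's partial desingularization \cite{Ki} give an equivariant birational map $Y'\to Y$ such that every semistable point of $Y'$ is stable and maps to $Y^{ss}$. The quotient stack $[(Y')^{s}/SL_m]$ is a proper Deligne--Mumford stack, so it has a finite surjective cover by a scheme \cite[Proposition 2.6]{Vi}. Let $B$ be a projective resolution of a dominating component of this cover.
\end{proof}

Let $Y$ be an irreducible, closed, $SL_m$-invariant subvariety of the Chow variety of cycles of dimension $n$ and degree $d$ in $\PP^{m-1}$. Assume that its general member is irreducible and Chow stable, with projective automorphism group $\Gamma$. Let $\mathcal M=Y/\!/SL_m$ have dimension $q$, and let $\Lambda$ be the ample $\QQ$-line bundle on $\mathcal M$ to which $\O_Y(1)$ descends. Put $w=(n+1)d$.

\begin{theorem}\label{families}
Let $N_r(Y)$ be the number of linearly embedded copies of members of $Y$ in $\PP^r$ that meet $D=m(r+1)-1+q$ general linear spaces of codimension $n+1$. Then
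$$
N_r(Y)\sim\frac1{|\Gamma|}\binom Dq\,w^{D-q}\int_{\mathcal M}\Lambda^q\qquad(r\to\infty).
$$
If every semistable point of $Y$ is stable, then $N_r(Y)/w^D$ differs from a polynomial in $r$ by an exponentially small amount.
\end{theorem}

\begin{proof}
Lemma \ref{cover} gives a bundle $\V$ on $B$ with a Chow form $F_0$ that is semistable everywhere and stable at the general point. The class $w\beta_0$ is the pullback of $\Lambda$, so it is nef and big. The multiplicity of the family is $|\Gamma|\deg(B\to\mathcal M)$. Now combine Lemma \ref{enumerative} with Theorem \ref{semistable} for the first claim, and with Theorem \ref{stable} for the second.
\end{proof}

The theorem applies, for instance, to sufficiently high embeddings of canonically polarized manifolds and of polarized K3 surfaces \cite{Do,Zh}. It also applies to every family containing a smooth linearly normal curve of genus $g\ge1$ with general moduli, whatever the degree.

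To see this, let $d_i$ be the degree of the moving part of a subseries with $i$ sections. By \cite[Theorem 4.12]{Mu}, the curve is Chow stable if $d_i/(i-1)>d/(m-1)$ whenever $2\le i<m$. We have $m-1<d\le m-1+g$. For $i=m-1$ the inequality follows from $d_i\ge d-1$. For $i<m-1$ it follows from the Brill--Noether bound $d_i\ge(i-1)(1+g/i)$.

The next theorem shows that stability cannot be dropped.

\begin{theorem}\label{criterion}
Let $X\subset\PP^{m-1}$ be a nondegenerate irreducible variety of dimension $n$ and degree $d$, with projective automorphism group $\Gamma$. Put $w=(n+1)d$ and $D=m(r+1)-1-\dim\Gamma$. Let $N_r(X)$ be the number of linearly embedded copies of $X$ in $\PP^r$ that meet $D$ general linear spaces of codimension $n+1$.
\begin{enumerate}
\item If $X$ is Chow semistable, then $N_r(X)^{1/D}\to w$. Otherwise $\limsup N_r(X)^{1/D}<w$.
\item Let $\Gamma$ be finite. If $X$ is Chow stable, then $|\Gamma|N_r(X)/w^D\to1$ exponentially fast. Otherwise the upper limit of this ratio is at most $1/2$.
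\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be a point, let $F_0$ be the Chow form, and write $h=h_0$ and $s=\dim\Gamma$. Let $Y_r$ be the closure of the set of pairs consisting of a copy of $X$ and its span, in the product of the Chow variety with $\mathbb G$. It has dimension $D$. The space $\widetilde Q$ maps onto $Y_r$, and $wh$ is the pullback of the Chow polarization.

As in Lemma \ref{enumerative}, $N_r(X)$ is the top power of this polarization on $Y_r$. The general fiber of $\widetilde Q\to Y_r$ has dimension $s$ and positive degree with respect to $\zeta$. Hence
\begin{equation}\label{upper}
N_r(X)\le w^D\int_{\widetilde Q}h^D\zeta^s\le w^D .
\end{equation}
For $s=0$ the middle term is $|\Gamma|N_r(X)$. So the stable case of (2) follows from Theorem \ref{stable}.

Suppose that $X$ is semistable. An invariant that does not vanish on $F_0$ gives a nonzero section of a multiple of $h-\sigma/m$ on $Y_r$. Put $l=M-m$. The variety $Y_r$ is a bundle with fiber $Y_{m-1}$ over $\mathbb G$, and $\dim\mathbb G=ml$. Replacing $ml$ factors $h$ by $\sigma/m$, we get
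$$
N_r(X)\ge\Big(\frac wm\Big)^{ml}\deg\mathbb G=\Big(\frac wm\Big)^{ml}(ml)!\prod_{i=0}^{m-1}\frac{i!}{(l+i)!}.
$$
By Stirling's formula and (\ref{upper}), $N_r(X)^{1/D}\to w$.

Now suppose that $X$ is not stable. There are a basis and a nonzero $\rho$ with $\min\rho_i=0$ such that $\tau=\wt_\rho(F_0)/w$ is at least the mean $\bar\rho$ of the $\rho_i$. If $X$ is not semistable, we can take $\tau>\bar\rho$.

Let $t\in(0,1]$ be rational. A section of $k(th+(1-t)\zeta)$ is a polynomial of degree $k$ in the entries of $\varphi$ that vanishes on $ktE_0$. Restrict it to the arcs $\operatorname{diag}(z^{\rho_i})\varphi$ with $\varphi$ general. This shows that all its monomials have weight at least $kt\tau$, when the $M$ entries in row $i$ have weight $\rho_i$. Counting such monomials gives
$$
\int_{\widetilde Q}\big(th+(1-t)\zeta\big)^{D_0}\le\operatorname{Prob}\Big(\sum_i(\rho_i-t\tau)G_i\ge0\Big),
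$$
where the $G_i$ are independent, and each is a sum of $M$ independent standard exponential variables.

If $s=0$, take $t=1$. Since $\tau\ge\bar\rho$, the central limit theorem bounds the upper limit of this probability by $1/2$. This proves (2).

If $\tau>\bar\rho$, take $t=D/D_0$, which tends to $1$. Then the probability is exponentially small by Chernoff's inequality. Moreover $\binom{D_0}st^D(1-t)^s\ge1/(D_0+1)$, so $\int h^D\zeta^s$ is at most $D_0+1$ times this probability. With (\ref{upper}) this completes the proof of (1).
\end{proof}

\begin{example}
How many cubic surfaces spanning a $\PP^3$ in $\PP^r$ meet $4r+7$ general linear spaces of codimension three? The answer is asymptotic to
$$
\frac1{491520}\binom{4r+7}4\,9^{4r+3}.
$$
\end{example}

\begin{proof}
Here $m=q=4$, $w=9$, and $\Gamma$ is trivial. The moduli space is $\PP(1,2,3,4,5)$, and its coordinates are invariants of degrees $8,16,24,32,40$. So $\int\Lambda^4=1/(8^4\cdot120)$.
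\end{proof}

\section{Counting curves with fixed complex structure in $\PP^r$}

Let $\pi:\Cu\to B$ be a family of connected nodal curves of genus $g\ge1$, with smooth general fiber and relative dualizing sheaf $\omega$. We take arcs with smooth generic fiber. Let $L$ be a line bundle of degree $d$ that is very ample and nonspecial on every fiber. Put $\V=\pi_*L$, so that $m=d+1-g$.

We use two forms with values in Deligne pairings \cite{De,Zh}:
$$
F_0(s,s')=\langle s,s'\rangle\in\langle L,L\rangle,\qquad
F_1(s)=\operatorname{Nm}_{\dv s}(ds)\in\langle L,L\otimes\omega\rangle .
$$
They are defined when $s$ vanishes on no component of the fiber. The remaining sections have codimension at least two, so the forms extend. Their weights are
$$
w_0=2d,\qquad w_1=2d+2g-2,
$$
and their line bundles have classes $\pi_*(L^2)$ and $\pi_*(L^2+L\omega)$. The form $F_0$ is the Chow form. On a smooth fiber $F_1$ vanishes exactly on the dual hypersurface. That hypersurface has degree $w_1$, so $F_1$ is its reduced equation.

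The following lemma shows that tangency conditions need no further stability hypothesis. A related comparison of Chow forms and discriminants, in terms of the K-energy, is due to Paul \cite{Pa}.

\begin{lemma}\label{dual}
If every fiber is Chow semistable, then $\ord_WF_1/w_1\le\ord_WF_0/w_0$ for every lattice $W$. In particular $E_1\le E_0$.
\end{lemma}

\begin{proof}
A finite base change multiplies both sides by the same number. So we may choose a regular model $\Cu'\to\Cu_R$, with reduced nodal special fiber, on which $W$ generates an invertible sheaf $L(-G)$. Here $G$ is an effective vertical divisor. Let $\omega'$ be the dualizing sheaf of $\Cu'$.

For general $s,s'\in W$ we have $\dv s=S+G$ and $\dv s'=S'+G$, where $S$ and $S'$ are disjoint and \'etale over $R$. The order of a Deligne symbol is the intersection number of the two divisors. Hence
$$
\ord_WF_0=(S+G)(S'+G)=2LG-G^2 .
$$
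For $F_1$, extend $ds$ from the generic fiber of $S$ to a rational section of $L\otimes\omega$. We may take its divisor in $L\otimes\omega'$, since $\omega'-\omega$ is exceptional and therefore orthogonal to $L$. As $ds$ trivializes $L(-G)\otimes\omega'$ along $S$, we obtain
$$
\ord_WF_1=SG+G(L+\omega')=\ord_WF_0+G\omega' .
$$

Let $W'=H^0(\Cu',L(-G))$. This lattice also generates $L(-G)$, so $\ord_{W'}F_0=\ord_WF_0$. Semistability applied to $W'$ gives $\ell(W')\ge\frac m{2d}\ord_WF_0$.

The surface $\Cu_R$ has rational singularities, so $H^0(\Cu',L)=\V_R$ and $H^1(\Cu',L)=0$. The restriction sequence for $G$ and Riemann--Roch now give
$$
\ell(W')\le\chi(L|_G)=LG-\tfrac12G(G+\omega')=\tfrac12\big(\ord_WF_0-G\omega'\big).
$$
Therefore
$$
\ord_WF_1\le2\ord_WF_0-2\ell(W')\le\Big(2-\frac md\Big)\ord_WF_0=\frac{w_1}{w_0}\ord_WF_0 .\qedhere
$$
\end{proof}

The next lemma is Mumford's theorem on the stability of smooth curves. We follow his argument \cite[\S4]{Mu} and keep track of the constant.

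\begin{lemma}\label{margin}
If all fibers are smooth and $d\ge2g+1$, then they are Chow stable, and
$$
\gamma(F_0)\le\gamma_{g,d}:=\frac{d(d+1-g)}{d^2+d-2g^2}<1 .
$$
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{HM} on a fiber $C$. Take a basis $s_1,\dots,s_m$ of sections with weights $0=\rho_1\le\dots\le\rho_m$. Let $o_i(x)$ be the least order of $s_1,\dots,s_i$ at $x\in C$. By Clifford's theorem and Riemann--Roch,
$$
\sum_xo_i(x)\le d-\delta_i,\qquad\delta_i=\min(2i-2,\ i-1+g).
$$
The $\delta_i$ are the integers from $0$ to $d$ other than $1,3,\dots,2g-1$.

The weight $\wt_\rho(F_0)$ is the intersection number on $C\times\operatorname{Spec}R$ of two general combinations of the $z^{\rho_i}s_i$. If $y$ is a local coordinate at $x$, the contribution of $x$ is the multiplicity of the monomial ideal $(z^{\rho_i}y^{o_i(x)})_i$. This is twice the area under its Newton polygon. Bounding the area by trapezoids and summing over $x$, we get for every subsequence $1=i_0<\dots<i_l=m$
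$$
\wt_\rho(F_0)\le\sum_k(\rho_{i_{k+1}}-\rho_{i_k})(2d-\delta_{i_k}-\delta_{i_{k+1}})=2\int_0^d\psi ,
$$
where $\psi$ interpolates linearly between the points $(\delta_{i_k},\rho_{i_k})$.

Choose the subsequence so that $\psi$ is the lower convex envelope of all the points $(\delta_i,\rho_i)$. Then $\psi(\delta_i)\le\rho_i$, and $\psi$ is a nonnegative combination of the functions $\psi_j(t)=\max(t-\delta_j,0)$ with $j<m$. Put $u=d-\delta_j$ and $v=\max(g-\delta_j/2,0)$. Then $2\int_0^d\psi_j=u^2$. Since $u\le d$ and $v/u\le g/d$,
$$
\sum_i\psi_j(\delta_i)=\frac{u(u+1)}2-v^2\ge\frac{u^2}2\Big(1+\frac1d-\frac{2g^2}{d^2}\Big).
$$
It follows that $\wt_\rho(F_0)\le\frac{2d^2}{d^2+d-2g^2}\sum\rho_i=\gamma_{g,d}\frac{2d}m\sum\rho_i$. Finally, $\gamma_{g,d}<1$ because $g(d-2g)>0$.
\end{proof}

Let $N_{C,d,r}(a,b)$ be the number of curves of degree $d$ in $\PP^r$ that are isomorphic to $C$, meet $a$ general linear spaces of codimension two, and touch $b$ general hyperplanes.

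\begin{theorem}\label{fixed}
Let $C$ be any smooth curve of genus $g\ge1$. Let $d\ge2g+1$ and $r\ge d-g$, and put $\gamma=\gamma_{g,d}$.
\begin{enumerate}
\item Let $g=1$ and $a+b=d(r+1)-1$. Put $n_j=6$ if $j(C)=0$, $n_j=4$ if $j(C)=1728$, and $n_j=2$ otherwise. Then
$$
1-\binom{r+1}{d-1}\gamma^{1-d}(\gamma e^{1-\gamma})^{r+1}\ \le\ \frac{n_j\,d^2}{(2d)^{a+b}}\,N_{C,d,r}(a,b)\ \le\ 1,
$$
and $N_{C,d,r}(a,b)$ is nondecreasing in $b$.
\item Let $g\ge2$ and $a+b=(r+1)d-r(g-1)$. Then
$$
N_{C,d,r}(a,b)=\frac{(2d)^a(2d+2g-2)^b}{|\Aut C|}\Big(P(a,b)+O\big(r^{d+2}(\gamma e^{1-\gamma})^r\big)\Big),
$$
where
$$
P(a,b)=\frac{\partial^g}{\partial\theta^g}\bigg|_{\theta=0}e^{(r+1)\theta}\Big(1-\frac\theta d\Big)^a\Big(1-\frac\theta{d+g-1}\Big)^b .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The curves in question form an irreducible family, whose general member is linearly normal in its span. So Lemma \ref{enumerative} counts all of them. By Lemmas \ref{dual} and \ref{margin} we have $E_1\le E_0\le\gamma E/m$.

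For $g=1$, all line bundles of degree $d$ are translates of each other, so we take $B$ to be a point. The multiplicity is the number of automorphisms of $C$ that preserve $L$, which is $n_jd^2$. The bounds are then the last claim of Theorem \ref{stable}. Monotonicity follows from $h_1\ge h_0$ and $w_0=w_1$.

For $g\ge2$ take $B=\Pic^d(C)$, with a Poincar\'e bundle $L$ that is trivial over a point of $C$. The multiplicity is $|\Aut C|$. If $\theta$ is the theta class, then by \cite[VIII.2]{ACGH} we have in cohomology
$$
c(\V)=e^{-\theta},\qquad\pi_*(L^2)=-2\theta,\qquad\pi_*(L\omega)=0,\qquad\int_B\theta^g=g!.
$$
Substitute these in (\ref{bezout}) and apply Theorem \ref{stable}.
\end{proof}

The bounds in (1) contain no unknown constant. They determine the count asymptotically whenever $r/(d^3\log d)\to\infty$, so the degree may grow with $r$.

\begin{example}
How many quintics in $\PP^r$ isomorphic to a given general curve of genus two meet $4r+5$ general linear spaces of codimension two? Up to an exponentially small relative error, the answer is $10^{4r+5}(r+1)(r-5)/50$.
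\end{example}

\begin{proof}
With $a=4r+5$ we have $P(a,0)=(r+1-a/5)^2-a/25$, and $|\Aut C|=2$.
\end{proof}

\section{Counting curves of genus $g$ in $\PP^r$}

We now let the complex structure vary. Put $\lambda=c_1(\pi_*\omega)$. Grothendieck--Riemann--Roch gives $c_1(\V)=\lambda+\frac12\pi_*(L^2-L\omega)$. So the classes of the two forms are
\begin{equation}\label{betas}
\beta_0=\frac{(1-g)\,\pi_*(L^2)+d\,\pi_*(L\omega)-2d\lambda}{2d(d+1-g)},\qquad
\beta_1=\frac{2d\,\beta_0+\lambda}{d+g-1}.
\end{equation}

Let $g\ge2$ and $d>8g-8$. Let $Y$ be the closure of the locus of smooth nondegenerate curves of genus $g$ and degree $d$ in the Hilbert scheme of $\PP^{d-g}$. We use the following results of Caporaso \cite{Ca}, in the form proved in \cite[Theorem A]{BFMV}.
\begin{itemize}
\item A point of $Y$ is Hilbert (semi)stable if and only if it is Chow (semi)stable.
\item The semistable points are the quasi-stable curves on which $\O(1)$ is balanced. They are nodal, nondegenerate, linearly normal and nonspecial.
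\item If $\gcd(d-g+1,2g-2)=1$, then every semistable point is stable.
\end{itemize}
The quotient is the compactified universal Jacobian $\Pbar$. It has dimension $4g-3$ and maps to $\overline M_g$. The classes (\ref{betas}) descend to it, since $\beta_0$ comes from the Chow quotient and $\lambda$ from $\overline M_g$. In the coprime case $c(\V_0)$ descends as well, with rational coefficients.

\begin{theorem}\label{main}
Let $g\ge2$, $d>8g-8$ and $a+b=(r+1)d+(r-3)(1-g)$. The following hold as $r\to\infty$, uniformly in $a$ and $b$.
\begin{enumerate}
\item We have
$$
N_{g,d,r}(a,b)\sim(2d)^a(2d+2g-2)^b\int_{\Pbar}\frac{(a\beta_0+b\beta_1)^{4g-3}}{(4g-3)!}.
$$
\item If $\gcd(d-g+1,2g-2)=1$, then there is an $\eta=\eta(g,d)>0$ such that
$$
N_{g,d,r}(a,b)=(2d)^a(2d+2g-2)^b\bigg(\int_{\Pbar}\frac{(1+\beta_0)^a(1+\beta_1)^b}{c(\V_0)^{r+1}}+O(e^{-\eta r})\bigg).
$$
\end{enumerate}
\end{theorem}

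\begin{proof}
Apply Lemma \ref{cover} to $Y$. We get a family $(\Cu,L)$ as in Section 6, over a variety $B$ that is generically finite over $\Pbar$. All fibers are Chow semistable, and the smooth ones are stable. By Lemma \ref{dual}, $E_1\le E_0$.

The class $\beta_0$ is the pullback of an ample class under the generically finite map from $B$ to the Chow quotient, so it is nef and big. Since $\lambda$ is nef, (\ref{betas}) shows that $\beta_1$ is nef and big too.

A general pair $(C,L)$ has no nontrivial automorphism. This includes genus two, where the hyperelliptic involution moves the general $L$. So the multiplicity of the family is $\deg(B\to\Pbar)$.

The smooth curves of genus $g$ and degree $d$ in $\PP^r$ form an irreducible family, whose general member is linearly normal in its span. So Lemma \ref{enumerative} computes $N_{g,d,r}(a,b)$, and (1) follows from Theorem \ref{semistable}.

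In the coprime case $F_0$ is stable everywhere. Hence $\gamma(F_0)<1$ by Lemma \ref{HM}, and (2) follows from Theorem \ref{stable} and (\ref{bezout}).
\end{proof}

In genus one the leading term can be written out.

\begin{theorem}\label{genusone}
Let $d\ge3$ and $a+b=d(r+1)$. Uniformly in $a$ and $b$ as $r\to\infty$,
$$
N_{1,d,r}(a,b)\sim(2d)^{a+b}\,\frac{(d-2)a+2(d-1)b}{48\,d^3}.
$$
\end{theorem}

\begin{proof}
Let $\Cu\to B=\PP^1$ be a general pencil of plane cubics, and let $L$ be the line bundle of $d$ times a section. The $j$-map has degree $12$, so the multiplicity is $12\cdot2d^2$. We have $\deg\lambda=1$ and $\omega=\pi^*\lambda$. By (\ref{betas}),
$$
\deg\beta_0=\frac{d-2}{2d},\qquad\deg\beta_1=\frac{d-1}d .
$$
The result follows from Lemma \ref{dual} and Theorem \ref{semistable}, once we know that the singular fibers are Chow semistable.

Such a fiber is projectively equivalent to the image of $x\mapsto[1+x^d:x:\dots:x^{d-1}]$. Multiply the coordinate $x^i$ by $z^{-i(d-i)}$ and let $z\to0$. The exponents are strictly convex in $i$, so the limit cycle contains the $d$ lines joining cyclically consecutive coordinate points. By degree it equals their sum. The Chow form of this polygon is fixed by the diagonal torus of $SL_d$. Its moment map therefore vanishes, and it is semistable. Since the unstable locus is closed and invariant, the nodal fiber is semistable too.
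\end{proof}

The Weil--Petersson volume of the moduli space of curves is a limit of characteristic numbers.

\begin{corollary}
Let $g\ge2$ and write $D=(r+1)d+(r-3)(1-g)$. Then
$$
\lim_{d\to\infty}\ \lim_{r\to\infty}\ \frac{d^{2g}\,N_{g,d,r}(D,0)}{(2d)^D\,D^{4g-3}}
=\frac{(g-1)^g}{(8g-8)^{3g-3}}\int_{\overline{\mathcal M}_g}\frac{\kappa_1^{3g-3}}{(3g-3)!}.
$$
\end{corollary}

\begin{proof}
The inner limit is $d^{2g}\int\beta_0^{4g-3}/(4g-3)!$. Put $\Theta=-\frac12\pi_*\big((L-\frac d{2g-2}\omega)^2\big)$. Then (\ref{betas}) becomes
$$
\beta_0=\frac d{8(g-1)m}\,\kappa_1-\frac\lambda m+\frac{g-1}{dm}\,\Theta .
$$
Tensoring with $\omega$ identifies $\Pbar$ with $\overline P_{d+2g-2,g}$ and preserves $\kappa_1$, $\lambda$ and $\Theta$. So their intersection numbers are bounded as $d$ varies. Monomials with fewer than $g$ factors $\Theta$ vanish, and those with $j$ such factors contribute $O(d^{-2j})$. Only $\Theta^g\kappa_1^{3g-3}$ survives in the limit, and $\Theta^g$ has degree $g!$ on each Jacobian.
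\end{proof}

Finally, we allow some linear spaces of higher codimension.

\begin{proposition}
In the situation of Theorem \ref{fixed} or Theorem \ref{main}(2), fix an integer $k$ and a positive number $\eta'<1-\gamma(F_0)$. Require the curves also to meet general linear spaces of codimensions $c_1,\dots,c_k\ge2$ with $\sum c_i\le\eta'r$, and lower $a+b$ by $\sum(c_i-1)$. Then for some $\eta>0$ the number of curves is
$$
\frac{w_0^aw_1^b}\nu\bigg(\int_B\frac{(1+\beta_0)^a(1+\beta_1)^b}{c(\V_0)^{r+1}}\prod_{i=1}^k\pi_*\Big[\Big(1+L-\frac{c_1(\V)}m\Big)^{c_i}\Big]+O(e^{-\eta r})\bigg),
$$
where $B$ and $\nu$ are the base and the multiplicity used in the proof of that theorem.
\end{proposition}

\begin{proof}
Replace $B$ by a resolution of the $k$-fold fiber product of $\Cu$ over $B$, with marked points $x_1,\dots,x_k$. The evaluation $s\mapsto s(x_i)$ is a form of weight one. It is nowhere zero, so its Mumford ratio is at most $m$. Requiring $x_i$ to lie on the $i$-th linear space imposes $c_i$ conditions given by this form.

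The proof of Lemma \ref{enumerative} applies to the marked curves. A general solution meets the $i$-th space only at $x_i$, so marking does not change the count. The new total dimension $D'$ is at least $mr$, and the weighted sum of the base divisors is at most
$$
\Big(\gamma(F_0)D'+m\sum c_i\Big)E/m\le\big(\gamma(F_0)+\eta'\big)D'E/m .
$$
So Theorem \ref{stable} applies. Push (\ref{bezout}) forward to $B$.
\end{proof}

We end by comparing Theorem \ref{fixed}(1) with the exact numbers in \cite[Tables 8, 11, 14 and 17]{Ng}. They count cubics with fixed general $j$-invariant that touch $b=3r+2$ hyperplanes. The theorem says that their ratio to $6^b/18$ is at most $1$ and tends to $1$.

\begin{center}
\begin{tabular}{|c|c|r|r|c|}
\hline
$r$ & $b$ & $N_{C,3,r}(0,b)$ & $6^b/18$ & Ratio\\
\hline
$2$ & $8$ & $50448$ & $93312$ & $0.541$\\
\hline
$3$ & $11$ & $14422080$ & $20155392$ & $0.716$\\
\hline
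$4$ & $14$ & $3589051200$ & $4353564672$ & $0.824$\\
\hline
$5$ & $17$ & $838048055040$ & $940369969152$ & $0.891$\\
\hline
\end{tabular}

\smallskip
Table 1. Cubics with fixed $j$-invariant in $\PP^r$, with tangency conditions only.
\end{center}

\noindent
With incidence conditions only, the convergence is much slower: for $r=5$ the ratio is about $0.004$.

\end{document}
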